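\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rk}{rank}
\newcommand{\eps}{\varepsilon}

\title{Tight bounds on the rankwidth of carousels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ho\`ang and Trotignon [A class of graphs with large rankwidth,
arXiv:2007.11513] defined carousels, which are graphs made of $n$ sets
arranged in a cycle, and proved that their rankwidth is at least $r$
once the sets have size exponential in $r$. We show that sets of size
$O(nr^2)$ suffice when the cycle is closed by a shift, that no
monotone way of closing it does better, and that the original
construction does need exponential size. We then replace the cycle by
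any connected graph. The largest rankwidth on $N$ vertices is bounded,
of order $\sqrt N$, or of order $N$, according as this graph has no
cycle, one cycle, or several. It follows that the largest rankwidth on
$N$ vertices is $\Theta(\sqrt{N-n+1})$ for rings on $n$ sets,
$\Theta(\sqrt N)$ for graphs of Dilworth number~2, and $\Theta(N)$
already for split graphs of Dilworth number~3.
\end{abstract}

\section{Introduction}

The \emph{rankwidth} of a graph, due to Oum and Seymour~\cite{OS},
measures how well the graph can be cut recursively along partitions of
small rank. It is bounded on a class exactly when cliquewidth is, and
many hard problems are then solvable in polynomial time~\cite{CMR}.
When a class has unbounded rankwidth, the next question is how large
the rankwidth of its $N$-vertex members can be. We answer it, up to
constant factors, for several classes defined by nested neighborhoods.

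For vertices $x,y$ of a graph $G$, write $x\preceq y$ when
$N_G(x)\subseteq N_G[y]$. This is a preorder. The size of its largest
antichain is the \emph{Dilworth number} of $G$. A graph is
\emph{split} if it is the union of a clique and a stable set. For
$n\ge3$, a \emph{ring on $n$ sets} is a graph partitioned into cliques
$X_1,\dots,X_n$, indexed modulo $n$, such that the closed neighborhoods
of the vertices of each $X_i$ are nested and the largest of them is
$X_{i-1}\cup X_i\cup X_{i+1}$. Rings were studied in~\cite{BPV,MPV}.
When $n\geq5$ is odd they have no even hole.

Korpelainen, Lozin and Mayhill~\cite{KLM} proved that split graphs of
Dilworth number~2 have unbounded rankwidth. Ho\`ang and
Trotignon~\cite{HT} obtained this, and the same conclusion for rings on
any fixed number of sets, from one construction called a
\emph{carousel}. A carousel has $n$ sets of $k$ vertices in a cycle.
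Only the edges between consecutive sets are prescribed, and the lower
bound holds whatever the other edges are. To reach rankwidth $r$, the
proof in~\cite{HT} takes $k$ of order $nr^22^{8r}$ or $nr^22^{16r}$,
depending on a parity. The resulting bound is logarithmic in the number
of vertices.

Our main result is that the right order of magnitude is $k=nr^2$. It is
reached by changing only the edges between the last set and the first,
and no monotone choice of these edges does better. We also determine
the rankwidth forced by the original carousels, with no parity
assumption: it has order $\log(k/n)$. We then let the sets be arranged
along an arbitrary connected graph, and prove that bounded, square-root
and linear growth are the only possibilities. This gives the maximum
rankwidth of rings and of graphs of any given Dilworth number, up to
constant factors.

Several earlier results are close to ours. Grid-like constructions going
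back to Golumbic and Rotics~\cite{GR} give large rankwidth in rings
whose number of sets grows. The square-root \emph{lower} bound for
Dilworth number~2 can also be extracted from the grids of Atminas,
Brignall, Lozin and Stacho~\cite{ABLS}. Jel\'inek, Opler and
Pek\'arek~\cite{JOP} proved a trichotomy of the same shape as ours for
the treewidth of monotone grid classes of permutations, with
$\Omega(N/\log N)$ in the third case. We remove this logarithm. Our
linear bounds rest on the monotone expanders of Bourgain and
Yehudayoff~\cite{BY}, which we spread over layers as in the unraveling
method of Kannan and of Dujmovi\'c, Sidiropoulos and Wood~\cite{DSW}.
Our upper bounds use a nearly planar auxiliary graph, as Berendsohn,
Kozma and Marx~\cite{BKM} do for 2-monotone permutations. For circle
graphs, a linear relation between rankwidth and the treewidth of a sparse
auxiliary graph is proved in~\cite{BGMMW}.

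Section~\ref{s:rw} collects tools on rankwidth.
Sections~\ref{s:triples} and~\ref{s:car} define carousels and state the
main theorem, whose proof is outlined in Section~\ref{s:outline} and
given in Sections~\ref{s:lower} and~\ref{s:upper}.
Section~\ref{s:exp} treats the carousels of~\cite{HT}, and
Section~\ref{s:frames} proves the trichotomy. Applications are in
Section~\ref{s:app} and open questions in Section~\ref{s:open}.

\section{Rankwidth}\label{s:rw}

We write $[k]=\{1,\dots,k\}$ and $\log^+x=\max(0,\log_2x)$. Implied
constants are absolute unless we say otherwise. Matrices are over the
binary field.

The \emph{rank} $\rk_G(Y,Z)$ of a partition $(Y,Z)$ of $V(G)$ is the
rank of the submatrix of the adjacency matrix with rows $Y$ and columns
$Z$. A \emph{rank decomposition} of $G$ is a tree whose leaves are the
vertices of $G$ and whose other nodes have degree~3. Each edge of the
tree defines a partition of $V(G)$, and the \emph{width} of the tree is
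the largest rank of these partitions. The rankwidth $\rw(G)$ is the
smallest width of a rank decomposition, or $0$ if $|V(G)|\le1$. A
partition \emph{splits} a pair of vertices if the pair meets both sides.
For a graph $F$ with $V(F)\subseteq V(G)$, we denote by $e_F(Y,Z)$ the
number of split edges of $F$, and by $\tw(F)$ the treewidth of $F$.

All our lower bounds use the following standard fact.

\begin{lemma}\label{l:bal}
Let $W\subseteq V(G)$ with $|W|\ge2$. Then $V(G)$ has a partition of
rank at most $\rw(G)$ in which each side contains at least a third of $W$.
\end{lemma}

\begin{proof}
Otherwise, orient each edge of an optimal rank decomposition towards
the side that contains more than two thirds of $W$. Some node is a
sink, and it is not a leaf. Each of its three branches contains less
than a third of $W$, which is impossible.
\end{proof}

For upper bounds we use a variant of the letter graphs of
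Petkov\v sek~\cite{Pet}. Let $P$ be a path, not necessarily a subgraph
of $G$, with $V(P)\subseteq V(G)$. A matrix $A$ indexed by
$V(G)\times V(G)$ is an \emph{$\ell$-comparison along $P$} if there are
a set $U\subseteq V(P)$, a real function $h$ on $U$ that is monotone
along $P$, and a labeling of $U$ with at most $\ell$ labels, with the
following property. For distinct $x,y\in U$, the entry $A_{xy}$ is
determined by the label of $x$, the label of $y$ and the sign of
$h(x)-h(y)$, and all entries outside $U\times U$ are~$0$.

\begin{lemma}\label{l:comp}
If $A$ is an $\ell$-comparison along $P$ and $(Y,Z)$ is a partition of
$V(G)$, then the $Y\times Z$ submatrix of $A$ has rank at most
$3\ell\, e_P(Y,Z)$.
\end{lemma}

\begin{proof}
Let $e=e_P(Y,Z)$. If $e=0$ the submatrix is zero. Otherwise, deleting
the split edges of $P$ leaves at most $e$ subpaths in $Y$. Within one of
them, classify the vertices of $U$ by their label and by whether their
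value of $h$ is the smallest in the subpath, the largest, or neither.
Each vertex of $Z\cap U$ lies before or after the subpath, so vertices
in the same class have the same row. Hence there are at most $3\ell e$
distinct nonzero rows.
\end{proof}

\begin{lemma}\label{l:tw}
Let $F$ be a graph on $V(G)$ of maximum degree at most $\Delta$. If
$\rk_G(Y,Z)\le\alpha\, e_F(Y,Z)$ for every partition $(Y,Z)$, then
$\rw(G)\le\alpha\Delta(\tw(F)+1)$.
\end{lemma}

\begin{proof}
Take an optimal tree decomposition of $F$, in the sense of treewidth.
By duplicating bags, we may assume that the tree has maximum degree at
most~3 and that each vertex $v$ has its own leaf, whose bag contains
$v$. Keep the subtree spanned by these leaves and suppress its nodes of
degree~2. This is a rank decomposition of $G$. If a partition comes
from an edge $tt'$ of the original tree, every split edge of $F$ has an
end in the bag of $t$. So there are at most $\Delta(\tw(F)+1)$ of them.
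\end{proof}

\begin{lemma}\label{l:proj}
If $F$ embeds in the projective plane and $\tw(F\setminus S)\le2$ for
some $S\subseteq V(F)$, then $\tw(F)=O(\sqrt{|S|+1})$.
\end{lemma}

\begin{proof}
Demaine and Hajiaghayi~\cite{DH} proved that for every fixed graph $H$,
an $H$-minor-free graph of treewidth $w$ has an
$\Omega(w)\times\Omega(w)$ grid minor. This applies to $F$ with
$H=K_7$. A $g\times g$ grid contains $\lfloor g/3\rfloor^2$ disjoint
$3\times3$ grids. These have treewidth~3, so $S$ meets the model of each
of them, and $\lfloor g/3\rfloor^2\le|S|$.
\end{proof}

A path $Q$ \emph{merges} two disjoint ordered sets $A$ and $B$ if
$V(Q)=A\cup B$ and $Q$ visits each of the two sets in increasing or in
decreasing order. Draw the $s$-th vertex of $Q$ at height $s$, on the
left side of a rectangle if it is in $A$ and on the right side otherwise.
The edges of $Q$ can then be drawn inside the rectangle without
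crossings. We call this drawing the \emph{strip} of $Q$.

\begin{lemma}\label{l:glue}
If $Q$ merges $A$ and $B$, and $P$ is a path that contains $A\cup B$ and
visits each of $A$ and $B$ monotonically, then $P\cup Q$ embeds in the
projective plane.
\end{lemma}

\begin{proof}
Glue the left side of the strip of $Q$ to its right side, in such a way
that the vertices appear on the seam in the order of $P$, and draw $P$
along the seam. The surface is an annulus or a M\"obius band, and both
are contained in the projective plane.
\end{proof}

\section{Monotone triples}\label{s:triples}

Let $X$ and $X'$ be disjoint ordered sets of vertices of $G$. Let $R$ be
one of the relations $=,\ne,\le,\ge,<,>$, and let $\eps\in\{+,-\}$ be a
\emph{sign}. We say that $(G,X,X')$ is a \emph{monotone triple of kind
$(R,\eps)$} if there are nondecreasing real functions $f$ on $X$ and $g$
on $X'$ such that, for $u\in X$ and $v\in X'$,
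\[
uv\in E(G)\quad\Longleftrightarrow\quad \eps f(u)\mathrel{R}g(v).
\]
The numbers $\eps f(u)$ and $g(v)$ are the \emph{values} of $u$ and $v$.
The triple is a \emph{matching} if $R$ is $=$, an \emph{antimatching} if
$R$ is $\neq$, and a \emph{crossing} otherwise. A \emph{link} is a pair
$(u,v)\in X\times X'$ of vertices with the same value. A \emph{linkage}
is a set of links with pairwise distinct values.

A triple may have several descriptions, each with its own links. For
instance, with integer values, $a\le b$ can also be written $a-1<b$. We
use three simple observations.

\begin{itemize}
\item Reversing the order of $X$ or of $X'$ changes the sign and keeps
the links. The new kind is determined by the old one.
\item Listing $X\cup X'$ by value, with ties broken consistently with
the two orders, gives a path that merges $X$ and $X'$. We call it the
\emph{merging path} of the triple. The edges between $X$ and $X'$ form a
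2-comparison along it.
\item For every $R$, any strictly increasing partial map from $X$ to
$X'$ is a linkage of some triple of kind $(R,+)$. Likewise, any strictly
decreasing one is a linkage of some triple of kind $(R,-)$. To see this,
give value $s$ to both vertices of the $s$-th pair in the order of $X'$,
and extend monotonically.
\end{itemize}

\begin{lemma}\label{l:link}
A partition of rank $\rho$ splits at most $2\rho+2$ links of a linkage.
\end{lemma}

\begin{proof}
Suppose that $s$ links $(u,v)$ have $u\in Y$ and $v\in Z$, and sort them
by value. They index an $s\times s$ submatrix. It is the identity, the
complement of the identity, or a triangle of ones with or without its
diagonal. Its rank is at least $s-1$, so $s\le\rho+1$. The same holds
with $Y$ and $Z$ exchanged.
\end{proof}

\section{Carousels}\label{s:car}

Let $n\ge3$ and $k\ge1$, and let $V(G)$ be partitioned into sets
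$X_i=\{x_i^1,\dots,x_i^k\}$, $i\in[n]$, ordered by superscripts. We call
$G$ a \emph{carousel on $n$ sets of cardinality $k$} if:
\begin{enumerate}
\item for each $i<n$ there is a relation $R_i$ among $=,\ne,\le,\ge$
such that $x_i^jx_{i+1}^{j'}\in E(G)$ if and only if $j\mathrel{R_i}j'$;
\item $R_1$ is $\le$ or $\ge$;
\item $(G,X_n,X_1)$ is a monotone triple, called the \emph{closing triple}.
\end{enumerate}
The carousel is \emph{even} if the closing triple has sign $+$, and
\emph{odd} if it has sign $-$. Pairs of vertices whose adjacency is not
governed by these $n$ triples are \emph{free}. The \emph{forced
rankwidth} of $G$ is the smallest rankwidth of a graph that differs from
$G$ only on free pairs.

After reversing the order of what~\cite{HT} calls the bottom sets, the
carousels of~\cite{HT} are exactly the carousels above whose closing
triple is one of six particular triples, recalled in
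Section~\ref{s:exp}. We call them \emph{expanding carousels}.

A \emph{closing map} of $G$ is a partial map $\varphi$ on $[k]$ such
that the pairs $(x_n^j,x_1^{\varphi(j)})$ form a linkage of the closing
triple. It is injective. For an integer $t\geq 1$, a carousel is
\emph{$t$-shifted} if it has one of the closing maps
\[
\varphi(j)=j+t\quad(j\le k-t),
\qquad\text{or}\qquad
\varphi(j)=\begin{cases}k+1-j-2t&(j\le k/2-2t),\\ k+1-j&(j>k/2).\end{cases}
\]
The first map is strictly increasing and the second strictly
decreasing. So $t$-shifted carousels exist with any relations $R_i$
allowed above and a closing triple of any kind. Here is our main theorem.

\begin{theorem}\label{th:main}
Let $n\ge3$, $r\ge1$ and $k\geq 1$ be integers.
\begin{enumerate}
\item[(a)] If $k\ge100nr^2$, then every $(2nr+1)$-shifted carousel on
$n$ sets of cardinality $k$, even or odd, has rankwidth at least $r$.
\item[(b)] Every carousel on $n$ sets of cardinality $k$ has forced
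rankwidth $O(1+\sqrt{k/n})$.
\end{enumerate}
\end{theorem}

Thus the largest forced rankwidth is $\Theta(1+\sqrt{k/n})$ for all $n$
and $k$. The next theorem contains the main theorem of~\cite{HT}. It
drops the conditions imposed there on the parity and on the form of $k$,
and shows that expanding carousels need $k$ exponential in $r$.

\begin{theorem}\label{th:exp}
Every expanding carousel on $n$ sets of cardinality $k$ has forced
rankwidth $\Theta(1+\log^+(k/n))$.
\end{theorem}

\section{Outline of the proof}\label{s:outline}

Consider a partition of rank less than $r$, and color $j\in[k]$ by the
side that contains $x_1^j$. As observed in~\cite{HT}, the first crossing
allows only $O(r)$ changes of color along $[k]$. The argument
of~\cite{HT} then follows whole intervals around the carousel, and the
error doubles at each turn. We follow single vertices instead. Over all
turns together, only $O(nr)$ links are split. So among sufficiently many
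disjoint orbits of the closing map, one is monochromatic. This orbit
imposes its color on most of the intervals that it visits, and the
partition is unbalanced. With a shift, we need $O(nr)$ orbits of length
$O(r)$.

For the upper bound, call $\{x_1^j,\dots,x_n^j\}$ a \emph{track}. A block
of $n-1$ consecutive tracks can be cut diagonally, each track between a
different pair of consecutive sets. We choose the free edges so that this
cut has bounded rank. Each block then behaves like a single edge of a
graph in the projective plane, and there are $O(1+k/n)$ blocks.

\section{Nets}\label{s:lower}

Let $\varphi$ be an injective partial map on $[k]$. An
\emph{$(n,r)$-net} for $\varphi$ consists of integers
$a_0<a_1<\dots<a_{6r+3}$ in $[k]$ and of more than $4nr$ pairwise
disjoint finite sequences of the form
$j,\varphi^2(j),\varphi^4(j),\dots$, each of which meets every interval
$[a_{\ell-1},a_\ell]$.

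\begin{lemma}\label{l:color}
Suppose that $\varphi$ has an $(n,r)$-net, and that $[k]$ is colored
with two colors so that:
\begin{enumerate}
\item[(1)] at most $4r$ integers $j$ differ in color from $j+1$;
\item[(2)] at most $2nr$ integers $j$ differ in color from $\varphi(j)$.
\end{enumerate}
Then one color appears on less than a third of the $a_\ell$.
\end{lemma}

\begin{proof}
By (2) and injectivity, at most $4nr$ integers $j$ differ in color from
$\varphi^2(j)$. So some sequence of the net is monochromatic, say blue.
Between any two red $a_\ell$ there is then a blue integer, so the red
$a_\ell$ lie in distinct maximal red intervals. By (1) there are at most
$2r+1$ such intervals, and $2r+1<(6r+4)/3$.
\end{proof}

\begin{lemma}\label{l:net}
If a closing map $\varphi$ of a carousel $G$ on $n$ sets has an
$(n,r)$-net, then $\rw(G)\ge r$.
\end{lemma}

\begin{proof}
Suppose that $\rw(G)<r$. Apply Lemma~\ref{l:bal} to the set of vertices
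$x_1^{a_\ell}$, and color $j$ by the side that contains $x_1^j$. By
Lemma~\ref{l:link}, each linkage has at most $2r$ split links.

The pairs $(x_1^j,x_2^j)$ form a linkage. Writing $R_1$ as a strict
inequality gives a second linkage. It consists of the pairs
$(x_1^{j+1},x_2^j)$ if $R_1$ is $\le$, and of the pairs
$(x_1^j,x_2^{j+1})$ if $R_1$ is $\ge$. Together the two linkages form a
path that visits $X_1$ in order. This proves~(1).

The walks $x_1^jx_2^j\cdots x_n^jx_1^{\varphi(j)}$ share no link, and
their links come from $n$ linkages. This proves~(2). Now
Lemma~\ref{l:color} contradicts the choice of the partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Let $t=2nr+1$. Both shifted maps satisfy $\varphi^2(j)=j+2t$ for
$j\le k/2-2t$. Put $a_\ell=1+2t\ell$. Then
\[
a_{6r+3}=1+(4nr+2)(6r+3)\le1+42nr^2\le k/2.
\]
The $2t>4nr$ residue classes modulo $2t$ in $[1,k/2]$ are therefore the
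sequences of an $(n,r)$-net, and Lemma~\ref{l:net} applies.
\end{proof}

\section{Choosing the free edges}\label{s:upper}

In this section $G$ is any carousel on $n$ sets of cardinality $k$, and
$Q$ is the merging path of its closing triple.

Write each $j\in[k]$ as $j=(b-1)(n-1)+p$ with $1\le p\le n-1$. We say
that track $j$ lies in \emph{block} $b$, and we put $p(j)=p$. Its
\emph{head} is $\{x_1^j,\dots,x_p^j\}$ and its \emph{tail} is
$\{x_{p+1}^j,\dots,x_n^j\}$. List these $2k$ half-tracks block by block.
Within a block, list first the tails and then the heads, each by
increasing $j$. For a vertex $x$, let $h(x)$ be the position of its
half-track in the list, and let $b(x)$ be its block. Let $P$ be a path
through all vertices along which $h$, and hence $b$, is nondecreasing.
Put $F=P\cup Q$.

\begin{lemma}\label{l:complete}
The forced rankwidth of $G$ is $O(\tw(F)+1)$.
\end{lemma}

\begin{proof}
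Call an ordered pair $(x,y)$ \emph{critical} if $x$ is the last vertex of
a head, $y$ is the first vertex of a tail, and $b(x)=b(y)$. Here first
and last refer to subscripts. A critical pair has $h(x)>h(y)$.

We claim that for $x=x_i^j$ and $y=x_{i+1}^{j'}$, either $(x,y)$ is
critical and $j=j'$, or it is not critical and $h(x)-h(y)$ has the sign
of $j-j'$. This is clear if $x$ and $y$ lie in different blocks, or both
in heads, or both in tails. So let them lie in the same block. If $x$ is
in a tail and $y$ in a head, then $p(j)<i<p(j')$, so $j<j'$ and
$h(x)<h(y)$. If $x$ is in a head and $y$ in a tail, then
$p(j)\ge i\ge p(j')$, so $j\ge j'$ and $h(x)>h(y)$. In this last case,
$j=j'$ exactly when the pair is critical. The claim follows.

Define a graph $G'$ on $V(G)$ as follows. Keep the edges between $X_n$
and $X_1$. Now let $x\in X_i$ and $y\in X_{i'}$, where $i<n$,
$i'\equiv i+1\pmod3$ and $\{i,i'\}\ne\{1,n\}$. If $(x,y)$ is not
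critical, join $x$ to $y$ when $h(x)\mathrel{R_i}h(y)$. If it is
critical, join them when $0\mathrel{R_i}0$. Add no other edge. Each
unordered pair is considered at most once, and by the claim $G'$ differs
from $G$ only on free pairs.

Label $x\in X_i$ by the residue of $i$ modulo~3, by the relation $R_i$
if $i<n$, by whether $i=1$ or $i=n$, and by whether $x$ is last in a
head or first in a tail. The number of labels is bounded by an absolute
constant. The adjacency matrix of $G'$ is the sum of three comparisons.
The first is along $P$, with function $h$, and applies the rule for
noncritical pairs to all pairs considered above. The second is along
$P$, with function $b$, and corrects the critical pairs. The third is
along $Q$ and gives the closing triple. By Lemma~\ref{l:comp},
$\rk_{G'}(Y,Z)=O(e_F(Y,Z))$ for every partition. Since $F$ has maximum
degree at most~4, Lemma~\ref{l:tw} completes the proof.
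\end{proof}

A \emph{jump} is an edge of $P$ between a head and a tail. There are
fewer than $2\lceil k/(n-1)\rceil$ jumps.

\begin{lemma}\label{l:jumps}
The graph $F$ embeds in the projective plane, and deleting its jumps
leaves an outerplanar graph.
\end{lemma}

\begin{proof}
The path $P$ visits each of $X_1$ and $X_n$ in increasing order, so
Lemma~\ref{l:glue} gives the first statement. Once the jumps are deleted,
each piece of $P$ consists only of tails or only of heads. The former
pieces meet $Q$ in disjoint intervals of $X_n$, and the latter in
disjoint intervals of $X_1$. Draw them along the corresponding sides of
the strip of $Q$. All vertices then lie on the boundary of the strip.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Let $S$ contain one end of each jump. Outerplanar graphs have treewidth
at most~2, so Lemmas~\ref{l:jumps} and~\ref{l:proj} give
$\tw(F)=O(1+\sqrt{k/n})$. Apply Lemma~\ref{l:complete}.
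\end{proof}

\section{Expanding carousels}\label{s:exp}

We recall the closing triples of~\cite{HT}. Write $v^j=x_1^j$, and let
$u^1,\dots,u^k$ list $X_n$ in increasing or in decreasing order. The two
skew triples below require $k=4q+2$ for an integer $q$.
\begin{itemize}
\item The \emph{expanding matching} joins $u^j$ to $v^{2j}$ and
$v^{2j+1}$, when these exist.
\item The \emph{expanding crossing} joins $u^{k+1-j}$ to every $v^{j'}$
with $j'\ge2j$.
\item The \emph{skew expanding matching} joins, for $j\le q$, the vertex
$u^j$ to $v^{2j},v^{2j+1}$, and the vertex $u^{k+1-j}$ to
$v^{k-2j},v^{k+1-2j}$.
\item The \emph{skew expanding crossing} joins $u^j$ to every $v^{j'}$
with $j'\ge\theta(j)$. Here $\theta(j)=k-2j$ and $\theta(k+1-j)=2j$ for
$j\le q$. On the other indices, $\theta(j)$ is $k/2+1$ if $j\le k/2$,
and $k/2-1$ otherwise.
\end{itemize}
The remaining two triples are the bipartite complements of the two
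matchings. All six are monotone: give $v^{j'}$ the value $j'$ in the
crossings, and $\lfloor j'/2\rfloor$ in the other cases. Reading off the
links gives the following closing maps, to each of which we attach a
number $z$. In the last line, $\eta=1$ for a crossing and $\eta=0$
otherwise.
\[
\begin{array}{lll}
\text{not skew, even:}&\varphi(j)=2j\quad(j\le k/2),&z=0;\\
\text{not skew, odd:}&\varphi(j)=2(k+1-j)\quad(j\ge k/2+1),&z=2(k+1)/3;\\
\text{skew, even:}&\varphi(j)=2j\quad(j\le q),&z=0;\\
\text{skew, odd:}&\varphi(j)=k+1-2j-\eta,\ \ \varphi(k+1-j)=2j\quad(j\le q),&z=-2\eta/3.
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{th:exp}]
We begin with the lower bound. The forced rankwidth is at least~1,
because there is an edge between $X_1$ and $X_2$. In each line of the
table, if $k\ge10$, then
\[
\varphi^2(j)-z=4(j-z)\qquad\text{for } j\in[k]\text{ with }0<j-z\le k/20.
\]
Let $D=4nr+1$, and suppose that $k\ge20D\cdot4^{6r+3}$. Put
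$a_\ell=\lceil z+4^\ell D\rceil$. Start a sequence at each of the $D$
integers $j$ with $D\le j-z<2D$. For $0\le\ell\le6r+2$, its term
$\varphi^{2\ell}(j)$ lies in $[z+4^\ell D,\,z+2\cdot4^\ell D)$. So these
sequences are disjoint and form an $(n,r)$-net. By Lemma~\ref{l:net},
the forced rankwidth is at least $r$. This gives the lower bound.

For the upper bound, we bound the treewidth of the graph $F$ of
Section~\ref{s:upper}. Each half-track is a subpath of $P$ with exactly
one vertex on $Q$. Contract it onto this vertex, and call the resulting
graph $F'$. Up to parallel edges, $F$ is obtained from $F'$ by
subdividing edges and adding pendant paths. So
$\tw(F)\le\max(2,\tw(F'))$.

Let $\delta(j)=\min(j,k+1-j)$ in the skew cases, and $\delta(j)=|j-z|$
otherwise. Give $x_1^j$ the weight $\delta(j)$ and $x_n^j$ the weight
$2\delta(j)$. From the description of the six triples, all but $O(1)$ of
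the edges $x_n^jx_1^{j'}$ of $Q$ satisfy $\delta(j')=2\delta(j)+O(1)$.
Delete the exceptions, which changes the treewidth by $O(1)$. The
following now hold.
\begin{itemize}
\item The two weights on an edge that is not a jump differ by $O(1)$.
\item A jump $x_n^jx_1^{j'}$ has $|j-j'|<n$. So the weight of $x_n^j$
is within $2n$ of twice the weight of $x_1^{j'}$.
\item An interval of length~1 contains the weights of $O(1)$ vertices.
An interval of length $n$ contains the weights of $O(1)$ ends of jumps,
since these lie on the first or last track of a block.
\end{itemize}
Hence the vertices of weight at most $n$ are incident with $O(1)$ jumps,
and $O(1)$ edges join them to the other vertices. By
Lemma~\ref{l:jumps} they induce a graph of bounded treewidth, so we may
discard them.

Order the remaining vertices by the fractional part of the base-2
logarithm of their weight. Consider an initial segment, ending at
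fractional part $\tau$, and an edge that leaves it. Some number of the
form $2^a$ or $2^{a+\tau}$, with $a$ an integer, lies weakly between the
two weights on this edge. For a jump, this holds after doubling the
weight of its end in $X_1$. This number lies in $[n,2k+2]$, where there
are $O(1+\log^+(k/n))$ numbers of that form. By the three facts above,
each of them accounts for $O(1)$ edges. So the cutwidth, and therefore
the treewidth, is $O(1+\log^+(k/n))$. Apply Lemma~\ref{l:complete}.
\end{proof}

\section{Carousels on arbitrary frames}\label{s:frames}

A \emph{frame} is a connected graph $H$ on $[n]$ in which every edge has
a direction and a kind. An \emph{$H$-carousel} is a graph $G$
partitioned into ordered, possibly empty, sets $X_1,\dots,X_n$ such that
for every edge $ij$ of $H$, the triple $(G,X_i,X_j)$ is monotone of the
prescribed kind. Free pairs and forced rankwidth are defined as before.
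The $H$-carousel is \emph{plain} if each $X_i$ is a clique or a stable
set, and $X_i$ is complete or anticomplete to $X_j$ whenever $i$ and $j$
are distinct and nonadjacent in $H$. Cycles of $H$ are taken regardless
of directions.

\begin{theorem}\label{th:frames}
Let $H$ be a frame. As $N\to\infty$, the largest rankwidth of a plain
$H$-carousel with at most $N$ vertices is
\[
O(1)\text{ if $H$ is a tree},\qquad
\Theta(\sqrt N)\text{ if $H$ has exactly one cycle},\qquad
\Theta(N)\text{ otherwise},
\]
where the constants depend on $H$. The lower bounds also hold for the
forced rankwidth.
\end{theorem}

The last case uses the existence of monotone expanders.

\begin{theorem}[Bourgain and Yehudayoff~\cite{BY}]\label{th:BY}
There are constants $d\in\mathbb N$ and $\gamma>0$ such that, for every
sufficiently large $m$, there are strictly increasing partial maps
$\psi_1,\dots,\psi_d$ on $[m]$ with
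$|\psi_1(A)\cup\dots\cup\psi_d(A)|\ge(1+\gamma)|A|$ for all
$A\subseteq[m]$ of size at most $m/2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:frames}]
\emph{Upper bounds.} Let $G$ be a plain $H$-carousel and $T$ a spanning
tree of $H$. Two linear orders that agree on their common elements have
a common extension. Adding the edges of $T$ one leaf at a time, and
reversing merging paths when needed, we obtain a path $P$ through $V(G)$
that extends the orders of all merging paths of $T$. It visits each
$X_i$ monotonically. Each triple of $T$ is a 2-comparison along $P$, and
the free pairs form an $n$-comparison along $P$ with a constant function.

If $H=T$, apply Lemmas~\ref{l:comp} and~\ref{l:tw} with $F=P$. If $H$
has one more edge, let $Q$ be the merging path of its triple and take
$F=P\cup Q$. Then $\tw(F)=O(\sqrt N)$ by Lemma~\ref{l:glue} and
Lemma~\ref{l:proj} with $S=V(F)$, and we conclude in the same way. In
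the last case the bound $\rw(G)\le N$ is trivial.

\medskip
\emph{One cycle.} Leave the sets outside the cycle empty, so that we may
assume that $H$ is the cycle $1,2,\dots,n$. After reversing some orders,
all edges except $n1$ have sign $+$. Let $k=400nr^2$ and
$X_i=\{x_i^1,\dots,x_i^k\}$. Give $x_i^j$ the value $j$ in the first
$n-1$ triples. In the last triple, use the shifted map of the appropriate
sign with $t=4nr+1$. As shown in Section~\ref{s:lower}, this map has an
$(n,2r)$-net.

There may be no crossing, so we add vertices. For each $j<k$, insert a
vertex $y^j$ into $X_2$ between $x_2^j$ and $x_2^{j+1}$. Give it value $j$
in the first triple and $j+1$ in the second. The walks
$x_1^jy^jx_3^{j+1}x_2^{j+1}x_1^{j+1}$ share no link, and their links come
from four linkages. So a partition of rank less than $r$ satisfies
conditions (1) and (2) of Lemma~\ref{l:color} with $2r$ in place of $r$.
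As in Lemma~\ref{l:net}, the forced rankwidth is at least $r$. The graph
has $O(n^2r^2)$ vertices.

\medskip
\emph{Several cycles.} Choose a spanning tree $T$ of $H$ and two further
edges $e_1,e_2$. After reversing some orders, all edges of $T$ have sign
$+$. Let $\eps_1,\eps_2$ be the signs of $e_1,e_2$. Put $L=2d+2$ and
$m=\lfloor N/(nL)\rfloor$. Let each $X_i$ be a copy of $[L]\times[m]$,
ordered lexicographically, and call the sets $\{\ell\}\times[m]$ its
\emph{layers}. We choose a linkage for each of the $n+1$ selected edges.
The other edges of $H$ receive arbitrary triples of their kinds. On the
edges of $T$, the linkage is the identity.

For $c\in\{1,2\}$ and $\ell\in[L-1]$, let $\pi_c(\ell)=\ell+1$ if
$\eps_c=+$, and $\pi_c(\ell)=L+2-c-\ell$ if $\eps_c=-$. Let $K$ be the
multigraph on $[L]$ with the $2(L-1)$ edges $\ell\,\pi_c(\ell)$. It is
connected. This is clear if one of the signs is $+$. If both are $-$,
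then $L-\ell$ and $L+1-\ell$ are both joined to $\ell$, for every
$\ell\in[L-1]$.

Each edge $\ell\,\pi_c(\ell)$ of $K$ will carry a strictly monotone
partial map $\chi$ on $[m]$ of sign $\eps_c$, where increasing maps have
sign $+$. If $e_c=ij$, this means that $(\ell,v)\in X_i$ is linked to
$(\pi_c(\ell),\chi(v))\in X_j$. Since $\pi_c$ also has sign $\eps_c$,
all these links together form a strictly monotone partial map of sign
$\eps_c$. Hence they are a linkage of a triple of the required kind.

Let $\sigma_+$ be the identity of $[m]$, and let $\sigma_-(v)=m+1-v$.
Fix a spanning tree of $K$, and let each of its edges carry $\sigma_+$
or $\sigma_-$, according to its sign. The links chosen so far form $m$
disjoint trees, which we call \emph{threads}. Each thread has one vertex
in every layer of every $X_i$. Number the threads by their vertices in
the first layer $W$ of $X_1$. In every layer they appear in increasing
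or in decreasing order.

Therefore each of the $2d+1$ remaining edges of $K$ has a sign such that
it can carry any strictly monotone partial map of that sign, expressed
in thread numbers. Some $d+1$ of these edges have the same sign $\eps$.
Write $\sigma=\sigma_\eps$, and let these edges carry $\sigma$ and
$\sigma\circ\psi_1,\dots,\sigma\circ\psi_d$, in thread numbers. The other
edges carry the empty map.

Choose the free edges arbitrarily. Lemma~\ref{l:bal}, applied to $W$,
gives a partition of rank $\rho\le\rw(G)$. Let $A\subseteq[m]$ correspond
to the smaller of the two parts of $W$, so that $m/3\le|A|\le m/2$. By
Theorem~\ref{th:BY}, there are at least $\gamma m/3$ pairs $(v,s)$ with
$v\in A$ and $\psi_s(v)\notin A$. For each of them, there is a walk of
links from the vertex $v$ of $W$ to the vertex $\psi_s(v)$ of $W$. It
runs through the threads $v$, $\sigma(\psi_s(v))$ and $\psi_s(v)$, using
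one link of $\sigma\circ\psi_s$ and one link of $\sigma$. Each such walk
contains a split link. Since the maps are injective, each link lies in
at most $3d$ of the walks. Lemma~\ref{l:link} now gives
\[
\gamma m/3\le3d(n+1)(2\rho+2).
\]
So $\rw(G)=\Omega(N)$.
\end{proof}

\section{Applications}\label{s:app}

We use the following remark twice. If $X$ and $X'$ are disjoint chains
for $\preceq$, listed in increasing order, then $(G,X,X')$ is a monotone
triple of kind $(\le,-)$. Indeed, the neighbors in $X'$ of a vertex
$u\in X$ form a final segment of $X'$, and this segment grows with $u$.
Give each vertex of $X'$ its index as value, and give $u$ the index at
which its segment starts, or $|X'|+1$ if it is empty. Conversely, in a
triple of kind $(\le,-)$, neighborhoods grow along both orders.

\subsection*{Graphs of given Dilworth number}

Graphs of Dilworth number~1 are the threshold graphs, which have
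rankwidth at most~1. The other cases are as follows.

\begin{theorem}\label{th:dil}
The largest rankwidth of an $N$-vertex graph of Dilworth number at most
$D$ is $\Theta(\sqrt N)$ if $D=2$, and $\Theta(N)$ if $D\ge3$. Both
orders are attained by split graphs.
\end{theorem}

\begin{proof}
For the lower bounds, we may assume that $D\in\{2,3\}$. Take the frame
$K_{2,D}$ with all edges of kind $(\le,-)$. It has one cycle if $D=2$,
and several if $D=3$. In the carousel given by Theorem~\ref{th:frames},
make the union of the two sets on one side a clique, and the union of the
$D$ sets on the other side a stable set. Each set is then a chain for
$\preceq$. Moreover, $x\preceq y$ whenever $x$ is in the stable set and
$y$ is in the clique. So $D$ chains cover this split graph. Adding
isolated vertices to reach $N$ vertices preserves these properties.

Now let $G$ have Dilworth number at most~2. By Dilworth's theorem, it is
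partitioned into two chains $C_1,C_2$. Let $Q_0$ be the merging path of
$(G,C_1,C_2)$. We delete the vertices of each $C_i$ one at a time. Let
$x$ and $y$ be the first and the last remaining vertices. If
$xy\in E(G)$, then $y$ is adjacent to all other remaining vertices of
$C_i$, and we delete $y$. Otherwise $x$ is adjacent to none of them, and
we delete $x$.

The order of deletion defines a path $Q_i$. It visits an initial segment
of $C_i$ upwards and the complementary final segment downwards. Two
vertices of $C_i$ are adjacent exactly when the one deleted first is in
the final segment. So the adjacency matrix of $G$ is the sum of three
2-comparisons, along $Q_0$, $Q_1$ and $Q_2$.

Draw the strip of $Q_0$ in the plane, with $C_1$ and $C_2$ on two
vertical lines. Each edge of $Q_i$ joins either two consecutive vertices
of $C_i$ or the two segments, and the edges of the second type are nested.
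So $Q_1$ and $Q_2$ can be drawn in the two half-planes outside the strip.
Thus $F=Q_0\cup Q_1\cup Q_2$ is planar, with maximum degree at most~4.
Lemmas~\ref{l:comp}, \ref{l:tw} and~\ref{l:proj} give
$\rw(G)=O(\sqrt N)$.
\end{proof}

\subsection*{Rings}

For rings we obtain constants that do not depend on the number of sets.

\begin{theorem}\label{th:rings}
For all $N\ge n\ge3$, the largest rankwidth of a ring on $n$ sets with
$N$ vertices is $\Theta(\sqrt{N-n+1})$.
\end{theorem}

\begin{proof}
Let $G$ be such a ring. Each $X_i$ is a chain, so $(G,X_i,X_{i+1})$ is a
crossing. Let $Q_i$ be its merging path. The edges of this crossing,
together with those inside $X_i$, form a 2-comparison along $Q_i$. The
adjacency matrix is the sum of these $n$ comparisons. The graph
$F=Q_1\cup\dots\cup Q_n$ has maximum degree at most~4, and each of its
edges lies in at most two of the paths. So $\rk_G(Y,Z)\le12\,e_F(Y,Z)$.

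Gluing the $n$ strips along the sets $X_i$ embeds $F$ in an annulus or a
M\"obius band. Let $S$ be the union of the sets $X_i$ that have at least
two vertices. Then $|S|\le2(N-n)$, and $F\setminus S$ is a subgraph of a
cycle. The upper bound follows from Lemmas~\ref{l:tw} and~\ref{l:proj}.

For the lower bound, let $m=\lfloor\sqrt{N-n}\rfloor$. Every ring has an
edge, so we may assume that $m\ge2$. We wind an $m\times m$ grid around
the ring. Let $W=[m^2]$. A vertex $a\in W$ lies in \emph{column}
$c(a)=\lceil a/m\rceil$, and its \emph{row} is its residue class modulo
$m$. Put $a$ in $X_{c(a)}$, with subscripts modulo $n$, and order each
$X_i$ by the quantity $(-1)^{c(a)}a$. Join $u\in X_i$ to $v\in X_{i+1}$
when
\[
(-1)^{c(u)+1}(u+m)\le(-1)^{c(v)}v.
\]
The left side decreases along $X_i$, so this is a triple of kind
$(\le,-)$. Add $N-m^2\ge n$ further vertices, at least one to each set.
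Join each new vertex of $X_i$ to all of $X_{i-1}\cup X_{i+1}$, and make
each $X_i$ a clique. The result $G$ is a ring with $N$ vertices.

In each triple on $W$ we use two linkages. The first consists of the
pairs $(a,a+m)$. The second comes from the strict form of the inequality,
and consists of the pairs $(a,\,a+m+(-1)^{c(a)})$ whose second vertex is
in column $c(a)+1$. These links connect each row, and they connect the
union of any two consecutive columns.

Apply Lemma~\ref{l:bal} to $W$, and let $\rho$ be the rank of the
partition $(Y,Z)$ obtained. Let $\rho_i$ be the rank of its restriction
to $G_i=G[X_i\cup X_{i+1}]$. Since $G_i$ is connected, no link in $G_i$
is split if $\rho_i=0$. Otherwise at most $4\rho_i+4\le8\rho_i$ of them
are split, by Lemma~\ref{l:link}. The edges of any cycle can be
partitioned into at most five induced matchings. Within one of these, the
corresponding graphs $G_i$ are disjoint and pairwise anticomplete, so
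their ranks add up. Hence $\sum_i\rho_i\le5\rho$, and at most $40\rho$
links are split in total.

Suppose that $40\rho<m/3$. Then one of the $m-1$ pairs of consecutive
columns has no split link, and so lies in one side, say $Z$. More than
$2m/3$ rows have no split link. They meet these columns, so they lie in
$Z$ too. This contradicts the choice of $(Y,Z)$. Therefore
$\rw(G)\ge\rho\ge m/120$.
\end{proof}

\subsection*{Grid classes of permutations}

Let $M$ be a matrix whose entries are ``increasing'', ``decreasing'' or
``empty''. The class $\mathrm{Grid}(M)$ consists of the permutations
whose plot can be cut by horizontal and vertical lines into cells that
behave as $M$ prescribes. The \emph{cell graph} has the nonempty entries
as vertices, two of them being adjacent when they are consecutive among
the nonempty entries of a row or of a column. The \emph{treewidth} of a
permutation is that of the union of the two paths that visit its points
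from left to right and from bottom to top. The following was proved
in~\cite{JOP} with $\Omega(N/\log N)$ in place of $\Theta(N)$.

\begin{theorem}
If a component $H$ of the cell graph of $M$ has at least two cycles, then
the largest treewidth of a permutation of length at most $N$ in
$\mathrm{Grid}(M)$ is $\Theta(N)$, with constants depending on $M$.
\end{theorem}

\begin{proof}
Order the points of each cell from left to right. The inversions between
two adjacent cells are decided by comparing one coordinate. So they form
a crossing whose kind depends only on $M$, and this makes $H$ a frame.
Take an $H$-carousel with at most $N$ vertices and forced rankwidth
$\Omega(N)$. List each triple by value, breaking ties so that the order
determines adjacency. The cells of a row or of a column form a path in
$H$, so their lists have a common extension. These extensions are the
vertical and horizontal orders of a permutation in $\mathrm{Grid}(M)$.

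The inversion graph of this permutation differs from the carousel only
on free pairs, so its rankwidth is $\Omega(N)$. Its adjacency matrix is
the sum of two 1-comparisons, which record ``$x$ is to the left of $y$''
and ``$x$ is below $y$''. By Lemmas~\ref{l:comp} and~\ref{l:tw}, the
treewidth of the permutation is $\Omega(N)$.
\end{proof}

\section{Open questions}\label{s:open}

Our bounds are tight only up to constant factors. We do not know the
leading constant for rings or for graphs of Dilworth number~2. Every
$N$-vertex graph has rankwidth at most $\lceil N/3\rceil$. Do graphs of
Dilworth number $D$ reach $(1/3-\eps)N$ when $D$ is large enough in terms
of $\eps>0$?

Theorems~\ref{th:main} and~\ref{th:exp} give the forced rankwidth of the
best carousels and of the expanding ones. It would be interesting to have
a formula for an arbitrary closing triple, correct up to a factor
independent of $n$.

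\end{document}
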